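\documentclass{amsart}

\usepackage{amssymb,amsmath}

\title{Topology of cycles with few simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\nin}{\noindent}
\newcommand{\pr}{\nin{\bf Proof.} }
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\da}{\Delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In every dimension, the sphere and the two sphere bundles over the circle can
be glued from two simplices by order-preserving maps. We prove that in high
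dimensions no other manifold comes close. If a closed connected $n$-manifold
is not homotopy equivalent to one of these three, then every $\da$-complex
structure on it, and even every singular fundamental cycle, has more than
$\sqrt n/115$ top-dimensional simplices. In particular, the integral
simplicial volume of a closed connected oriented $n$-manifold is $1$, $2$, or
larger than $\sqrt n/115$.

The reason is a vanishing theorem which holds in every space and for all local
coefficients: if $n\geq 13000k^2$, then an $n$-cycle with $k$ distinct
simplices has zero cap product with all cohomology classes of degrees
$2,\dots,n-2$.
\end{abstract}

\maketitle

\section{Gluing a small number of simplices}

\subsection{Introduction} $\,$

\nin Take $k$ copies of the standard $n$-simplex, each with its vertices
numbered, and identify some of their faces by the linear maps which respect
the numbering. The result is a $\da$-complex in the sense of Hatcher,
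\cite{Ha}. Such complexes can be far smaller than simplicial ones. The
Dunce hat needs one triangle, and every sphere of odd dimension needs one
top-dimensional simplex. How much topology can be produced in this economical
way?

For $k=1$ there are two results which say that the answer is: very little.
Kozlov, \cite{Ko}, studied the \emph{scrambled simplices}, in which the
identifications are prescribed by a word, and found that they have no homotopy
types other than the point and the spheres of odd dimension. L\"oh, \cite{L1},
proved that a closed oriented manifold whose fundamental class is represented
by a single singular simplex is a homotopy sphere of odd dimension.

In this paper we show that the rigidity of manifolds persists for every $k$,
as soon as the dimension is large compared with $k^2$. For a closed connected
oriented $n$-manifold $M$, let $\|M\|_\zz$ be its \emph{integral simplicial
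volume}, that is, the least $\ell^1$-norm of an integral singular fundamental
cycle. It is a lower bound for the number of $n$-simplices in any
$\da$-complex structure on $M$. Our main result, Theorem~\ref{thm:main}, gives
the following alternative.

\begin{quote}
\emph{Either $M$ is homotopy equivalent to $S^n$ or to $S^1\times S^{n-1}$,
and then $\|M\|_\zz\leq 2$, or else $\|M\|_\zz>\sqrt n/115$.}
\end{quote}

\nin So, for each $k$, the manifolds of integral simplicial volume at most $k$
are classified in all but finitely many dimensions. We count only the distinct
simplices of a cycle and ignore the size of the coefficients, and we cover
non-orientable manifolds as well. The classification is deduced from
Theorem~\ref{thm:cap}, which says that a homology class with few simplices, in
an arbitrary space, has trivial cap products in all intermediate degrees. It
also follows that such a class vanishes whenever the space is aspherical.

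Let us compare this with the known lower bounds. For simplicial complexes,
Brehm and K\"uhnel, \cite{BK}, proved that a combinatorial manifold with few
vertices is a sphere. For regular cell decompositions into simplices, the
inequalities of Novik and Swartz, \cite{NS}, give at least $\binom nj b_j(M)$
top-dimensional cells. These arguments need the vertices of each simplex to be
distinct, and the last bound fails for $\da$-complexes already when
$M=S^1\times S^{n-1}$. For singular cycles the standard tool is the estimate
$b_j(M)\leq\|M\|_\zz$, which comes from Poincar\'e duality and goes back to
Gromov, see \cite{FLPS}. It gives nothing for projective spaces or for
$S^2\times S^{n-2}$, and we know of no earlier bound for these manifolds which
grows with the dimension.

The proof is combinatorial. As is classical, a cap product is carried by a
skeleton of the dual decomposition. We push it back into the original
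simplices in such a way that it avoids a prescribed set of vertex positions.
Then we try to cone it off from one of the avoided positions. The obstacle is
that a gluing of two facets shifts all positions between the two omitted
vertices. We show that when $k$ is small, there is an interval of positions in
which either the apex can move freely, or all shifts are governed by a single
integer. The second case is responsible for the sphere bundles over the
circle.

\subsection{Preliminaries} $\,$

\nin We write $[p,q]$ for the set of integers $x$ with $p\leq x\leq q$, and
call such a set an \emph{interval}. The vertices of the standard $n$-simplex
are indexed by $[0,n]$, and the elements of this set are called
\emph{positions}. For a set of positions $U$, we let $U^{(r)}$ denote the set
of positions at distance at most $r$ from $U$.

Let $\sigma$ be a singular $n$-simplex in a space $X$. For a nonempty set of
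positions $P$, we let $\sigma|P$ be the face of $\sigma$ spanned by $P$, with
its order-preserving parametrization, and we set
$d_i\sigma:=\sigma|([0,n]\sm\{i\})$. Given positions $p_0,\dots,p_r$, the chain
$\br{\sigma;p_0,\dots,p_r}$ is defined to be $0$ if two of them coincide.
Otherwise it is $\sigma|\{p_0,\dots,p_r\}$, multiplied by the sign of the
permutation which sorts the sequence. In both cases
\begin{equation}\label{eq:bd}
\partial\br{\sigma;p_0,\dots,p_r}=
\sum_{t=0}^r(-1)^t\br{\sigma;p_0,\dots,\widehat{p_t},\dots,p_r}.
\end{equation}

We use homology with coefficients in a local system $A$ of abelian groups, see
\cite[Section 3.H]{Ha}. The coefficient of a singular simplex $\sigma$ is a
section of $\sigma^*A$. Restriction of sections to a face is an isomorphism,
and we omit it from the notation. In particular, to compare two coefficients of
the same singular simplex it is enough to compare them on one of its faces.

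\begin{df}
For $\alpha\in H_n(X;A)$, we let $w(\alpha)$ be the least number of distinct
singular simplices in a cycle which represents $\alpha$. For a closed connected
topological manifold $M$, we set $w(M):=w([M])$, where the fundamental class
$[M]$ has coefficients in the integral orientation system.
\end{df}

For constant coefficients such weightless counts were studied in \cite{L2}.
The number $w(M)$ is a homotopy invariant, and $w(M)\leq\|M\|_\zz$ when $M$ is
oriented.

\subsection{Arrows} $\,$

\nin We fix a cycle $z=\sum_{\sigma\in\Sigma}c_\sigma\sigma$ with coefficients
in $A$, where $\Sigma$ is a set of $k\geq1$ distinct singular $n$-simplices
in $X$. Its homology class is denoted by $\alpha$.

\begin{df}
An {\bf arrow} $e:(\sigma,i)\ra(\tau,i')$ is an ordered pair of distinct
elements of $\Sigma\times[0,n]$ such that $d_i\sigma=d_{i'}\tau$. The positions
$i$ and $i'$ are its {\bf ends}, and $I(e)$ is the smallest interval containing
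them. The reverse arrow is denoted by $e^{-1}$.
\end{df}

We also write $e$ for the order-preserving bijection
$[0,n]\sm\{i\}\ra[0,n]\sm\{i'\}$. Thus
\begin{equation}\label{eq:shift}
e(x)=\begin{cases}
x-1,&\text{if }i<x\leq i';\\
x+1,&\text{if }i'\leq x<i;\\
x,&\text{if }x\notin I(e),
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:glue}
\sigma|P=\tau|e(P),\quad\text{whenever }i\notin P.
\end{equation}

The \emph{dual graph} of $z$ has the vertex set $\Sigma$, and one edge for each
pair of mutually reverse arrows. A \emph{walk} is a sequence of arrows which
forms a path in this graph. The terms of $\partial z$ can cancel only within a
connected component of the dual graph, so the part of $z$ which belongs to one
component is again a cycle.

\section{Examples and first properties}

\subsection{Spheres and sphere bundles} $\,$

\nin The following examples are well known.

\begin{prop}\label{prop:ex}
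Let $n\geq 3$, and let $M$ be a closed manifold which is homotopy equivalent to
$S^n$, or to an $S^{n-1}$-bundle over $S^1$. Then $w(M)\leq 2$. If $M$ is
oriented, then $\|M\|_\zz\leq 2$.
\end{prop}

\pr It suffices to find, in each of these homotopy types, a closed manifold
which is a $\da$-complex with two $n$-simplices. For the sphere, take the
double of a simplex.

Next, consider the simplicial complex with the vertex set $\zz$ and the facets
$[t,t+n]$, for $t\in\zz$. This infinite stack of simplices is homeomorphic to
$\rr\times D^{n-1}$, compare \cite{Ku}. Its double is $\rr\times S^{n-1}$. Let
$s$ be the automorphism of the double given by $t\mapsto t+1$, and let $r$ be
the exchange of the two halves. Both $s$ and $rs$ generate free actions of
$\zz$ which preserve the order of the vertices. The quotients are
$\da$-complexes with two $n$-simplices. They realize the two homotopy types of
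bundles, since $r$ has degree $-1$ on $S^{n-1}$. \qed

\vspace{5pt}

For odd spheres one simplex is enough. Indeed, the join of $t$ circles with one
edge each is $S^{2t-1}$. In the notation of \cite{Ko} this is the scrambled
simplex of the word $a_1^2\dots a_t^2$, with distinct letters $a_i$.

\subsection{The role of the order} $\,$

\nin Our results are specific to $\da$-complexes and to ordinary singular
chains. If facets may be glued by arbitrary linear isomorphisms, then one
simplex yields a lens space whenever $n+2$ is prime: divide the boundary of the
$(n+1)$-simplex by the cyclic permutation of its vertices. If degenerate faces
may be discarded, then one simplex yields $\rr P^n$, the $n$-skeleton of the
nerve of $\zz/2$.

What makes ordered gluings rigid is that they move each position by at most
one, and that they commute away from their ends.

\begin{lm}\label{lm:walk}
Let $e_1,\dots,e_q$ be a walk, and let $x$ be a position at distance more than
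$q$ from all ends of these arrows. Then $e_q\circ\dots\circ e_1$ is defined at
$x$, and takes it to
\[x+\sum_{t=1}^q(e_t(x)-x).\]
Moreover, $e_t^{-1}(x)-x=-(e_t(x)-x)$, for all $t$.
\end{lm}

\pr The successive images of $x$ stay within distance $q$ from $x$. This range
contains no ends, so by \eqref{eq:shift} each of the functions
$y\mapsto e_t(y)-y$ is defined and constant on it. The last statement is
immediate from \eqref{eq:shift}. \qed

\section{A formula for the cap product}

\subsection{Flags and ranks} $\,$

\nin Fix $j$ with $2\leq j\leq n$, a local system $A'$, and a class
$b\in H^{n-j}(X;A')$. We want a flexible way to represent
$\alpha\cap b\in H_j(X;A\otimes A')$.

\begin{df}
A {\bf flag} is a tuple $F=(\sigma;H_1\subset\dots\subset H_j)$, where
$\sigma\in\Sigma$, and $H_t$ is a set of $t$ positions. We write $h$ for the
element of $H_1$. A {\bf tail} is a tuple
$(\sigma;H_2\subset\dots\subset H_j)$ of the same kind, and the tail of a flag
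is obtained by forgetting $H_1$.
\end{df}

One should think of $H_t$ as a set of holes, and of its complement as a face of
codimension $t$. Let $e:(\sigma,i)\ra(\tau,i')$ be an arrow. If $i\in H$, we set
$eH:=\{i'\}\cup e(H\sm\{i\})$, so that $e$ maps the complement of $H$ onto the
complement of $eH$. In this way $e$ takes every flag of $\sigma$ with $h=i$ to
a flag of $\tau$, and every tail of $\sigma$ with $i\in H_2$ to a tail
of~$\tau$. We call two flags, or two tails, \emph{equivalent} if they are
connected by a sequence of such steps. Equivalent flags have equivalent tails.

A \emph{choice of ranks} is a sequence of integers $m_1,\dots,m_j$, with
$0\leq m_t\leq n-t$. Given such a choice and a flag, we let $\mu_t$ be the
element of $[0,n]\sm H_t$ which has exactly $m_t$ smaller elements in that set.
Since arrows preserve the order, we have
\begin{equation}\label{eq:nat}
\mu_t(eH_t)=e(\mu_t(H_t)).
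\end{equation}

\begin{prop}\label{prop:dual}
One can assign to each flag $F=(\sigma;H_1\subset\dots\subset H_j)$ a section
$\zeta(F)$ of $A\otimes A'$ over $\sigma$, so that the following holds.
\begin{enumerate}
\item[(1)] Let $1\leq t\leq j$. The sum of $\zeta(F)$ over all flags with
prescribed $\sigma$ and prescribed $H_s$, for all $s\neq t$, is zero.
\item[(2)] The sum of $\zeta(F)$ over an equivalence class of flags, computed
on their common face $d_h\sigma$, is zero.
\item[(3)] For every position $v$ and every choice of ranks, the chain
\begin{equation}\label{eq:y}
y:=\sum_F\zeta(F)\br{\sigma;v,\mu_1,\dots,\mu_j}
\end{equation}
is a cycle which represents $\alpha\cap b$.
\end{enumerate}
\end{prop}

\pr Let $Z$ be the $\da$-complex obtained from one standard simplex for each
$\sigma\in\Sigma$, by gluing facets along all arrows. There is a tautological
map $f:Z\ra X$, along which we pull back the coefficients. The $(n-1)$-cells of
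$Z$ correspond bijectively to the distinct singular simplices $d_i\sigma$.
Hence $z$ is the image of a cellular cycle $\tilde z$ of $Z$, and
$\alpha\cap b=f_*([\tilde z]\cap f^*b)$.

Pass to the barycentric subdivision of $Z$, and order the vertices of each of
its simplices by decreasing dimension of the corresponding faces. A flag
defines a $j$-simplex of the subdivision, spanned by the barycenters of
$\sigma$ and of the faces complementary to $H_1,\dots,H_j$. Distinct flags
define distinct simplices. Compute $[\tilde z]\cap f^*b$ by the
Alexander--Whitney formula, evaluating a cocycle on the back faces and keeping
the front faces. The front $j$-faces of the $n$-simplices of the subdivision are
exactly the flags, so we obtain a cycle of the form $\sum_F\zeta(F)F$.

The face of a flag which omits the barycenter of codimension $t$ can coincide
only with faces of the same type. For $t\geq1$ such a face contains the
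barycenter of $\sigma$, and is not affected by the gluing. This gives (1). For
$t=0$ the faces of two flags coincide precisely when the flags are equivalent.
This gives (2).

Finally, map each flag affinely to its simplex, sending the barycenter of
$\sigma$ to the vertex $v$, and the barycenter of codimension $t$ to the vertex
$\mu_t$. By \eqref{eq:nat} these maps fit together to a cellular map from the
union of all flags to $Z$. The straight-line homotopies in the individual
simplices fit together too, so this map is homotopic to the inclusion. Its
composition with $f$ takes $\sum_F\zeta(F)F$ to $y$, which proves (3). \qed

\subsection{Avoiding a set of positions} $\,$

\nin The position $\mu_t$ can be anywhere in $[m_t,m_t+t]$. However, we shall
see that it is almost determined for those flags which contribute to $y$.

\begin{df}
A set of positions is {\bf small} if it is a union of at most $12k$ intervals,
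and has at most $n/4+220k^2$ elements.
\end{df}

\begin{prop}\label{prop:avoid}
Assume that $n\geq 13000k^2$ and $j\leq n/2$, and let $U$ be a small set. There
is a choice of ranks with the following property: for every flag for which
$\mu_2,\dots,\mu_j$ are distinct, none of $\mu_1,\dots,\mu_j$ lies in $U$.
\end{prop}

\pr Set $U^+:=U+[0,12k+2]$. This is a union of at most $12k$ intervals, and
\[|U^+|\leq n/4+220k^2+12k(12k+2)\leq n/2.\]
Let $p_1<\dots<p_j$ be the $j$ smallest elements of $[1,n]\sm U^+$, and set
$m_t:=p_t-t$. This is a nondecreasing choice of ranks, and $m_t>m_{t-1}$ for at
most $12k$ values of $t$.

Given a flag, set $g_t:=|H_t\cap[0,\mu_t]|$, so that $\mu_t=m_t+g_t$ and
$0\leq g_t\leq t$. Both $\mu_t$ and $g_t$ are nondecreasing in $t$. If
$m_t=m_{t-1}$ and $\mu_t\neq\mu_{t-1}$, then $g_t>g_{t-1}$. Thus, when
$\mu_2,\dots,\mu_j$ are distinct, we have $g_t\geq t-2-12k$, for all $t$. This
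says that $p_t-\mu_t\in[0,12k+2]$. Since $p_t\notin U^+$, we get
$\mu_t\notin U$. \qed

\section{The fundamental group}

\nin The dual graph maps to $X$: the vertex $\sigma$ goes to the image of the
barycenter of $\sigma$, and an arrow goes to two straight segments which meet
at the barycenter of the common facet.

\begin{prop}\label{prop:ab}
If the dual graph is connected, and $n\geq 68k^2$, then the image of its
fundamental group in $\pi_1(X)$ is abelian.
\end{prop}

\pr Choose a spanning tree. The fundamental group of the dual graph is
generated by closed walks of length at most $2k-1$, each of which uses one edge
outside of the tree. The commutator of two generators is a closed walk of
length less than $8k$. It uses at most $k+1$ edges, each of them equally often
in both directions.

At most $(2k+2)(16k+1)\leq 68k^2$ positions are within distance $8k$ from an end
of one of these edges. Let $x$ be any other position. By Lemma~\ref{lm:walk}
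the vertex $x$ can be carried along the entire commutator, and it returns to the
position $x$. Coning the walk to this vertex, inside of each simplex which it
visits, gives a null-homotopy in $X$. \qed

\section{The main theorem}

\nin In Subsections \ref{ss:free}--\ref{ss:bar} we assume that the dual graph
is connected, that $n\geq 13000k^2$, and that $2\leq j\leq n/2$. Our goal is to
show that $\alpha\cap b=0$.

\subsection{Free gaps}\label{ss:free} $\,$

\nin An arrow is \emph{short} if its ends are at distance at most $10k$, and
\emph{long} otherwise. Choose a maximal forest of short arrows in the dual
graph, and extend it to a spanning tree $T$. Let $V$ be the union of the
intervals $I(e)$ of the short arrows of $T$, and of the ends of the long arrows
of $T$. This is a union of at most $2k-2$ intervals, and $|V|\leq 11k^2$. If
$\sigma$ and $\tau$ are joined by a walk of short arrows, then they are joined
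by such a walk in $T$. In that case \eqref{eq:shift} and \eqref{eq:glue} give
\begin{equation}\label{eq:twin}
\sigma|P=\tau|P,\quad\text{whenever }P\cap V=\emptyset.
\end{equation}

By the \emph{gap} $x$ we mean the pair of positions $x,x+1$.

\begin{df}
Let $U$ be a set of positions containing $x$ and $x+1$. The gap $x$ is
{\bf $U$-free} in $\sigma$ if
$\sigma|(S\cup\{x\})=\sigma|(S\cup\{x+1\})$, for every set of positions $S$
which is disjoint from $U$.
\end{df}

\begin{lm}\label{lm:free}
Let $\sigma_0\in\Sigma$, let $v$ be a position, and let $U_0\supseteq V$ be a
set of positions, such that $[v-k,v+k+1]\subseteq U_0\sm V$, and $U_0^{(k)}$ is
small. If all gaps $x\in[v-k,v+k]$ are $U_0$-free in $\sigma_0$, then
$\alpha\cap b=0$.
\end{lm}

\pr Set $U:=U_0^{(k)}$. We claim that the gap $v$ is $U$-free in every
$\sigma\in\Sigma$. Take $S$ disjoint from $U$, and follow the path in $T$ from
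$\sigma$ to $\sigma_0$. It has fewer than $k$ arrows, and all their ends lie in
$V$. Along this path, the set $S$ stays outside of $U_0$. The positions $v$ and
$v+1$ stay in $[v-k,v+k+1]$, which contains no ends, so they remain adjacent.
The claim now follows from \eqref{eq:glue}.

Choose the ranks for $U$ by Proposition~\ref{prop:avoid}, and consider the
cycle $y$ from \eqref{eq:y}. Only the flags with distinct $\mu_1,\dots,\mu_j$
contribute. They form a union of equivalence classes, and for them all $\mu_t$
lie outside of $U$. Let $u$ be the element of $[0,n]\sm\{h\}$ with exactly $v$
smaller elements in that set. Then $u\in\{v,v+1\}$, and by the claim
\[\br{\sigma;v,\mu_1,\dots,\mu_j}=\br{\sigma;u,\mu_1,\dots,\mu_j}.\]
The right hand side is the same for equivalent flags, by \eqref{eq:glue} and
\eqref{eq:nat}. Hence $y=0$, by Proposition~\ref{prop:dual}(2). \qed

\subsection{Many long arrows} $\,$

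\nin Choose $260k$ disjoint intervals of $50k$ positions each, and call them
\emph{blocks}. The \emph{core} of a block consists of its middle $30k$
positions.

\begin{df}
A block is {\bf clean} if it is disjoint from $V$, and no long arrow has an end
in its core.
\end{df}

\begin{prop}\label{prop:dirty}
If there is no clean block, then $\alpha\cap b=0$.
\end{prop}

\pr Each edge of $T$ contributes to $V$ within at most two blocks, so more than
$256k$ blocks are disjoint from $V$. For each of them choose a long arrow with a
marked end in its core. Orient all these arrows from left to right, that is,
so that $i<i'$.

Divide $[0,n]$ into $8$ intervals, with at most $n/8+2$ positions each. Sort the
chosen arrows according to the interval which contains the left end, the
interval which contains the right end, and the side of the marked end. There are
$128$ possibilities, so we can find $2k$ arrows with the same data. Let $D$ and
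$D'$ be the two intervals containing their ends. Assume that their left ends
are marked; the other case is the mirror image.

Regard these $2k$ arrows as the edges of a bipartite multigraph on two copies
of $\Sigma$, one for the sources and one for the targets. This multigraph has
$2k$ vertices, so it contains a cycle. We obtain a closed walk
\[e_1,\,e_2^{-1},\,e_3,\dots,e_q^{-1},\]
based at some $\sigma_0\in\Sigma$, where $q\leq 2k$ is even, and
$e_1,\dots,e_q$ are distinct arrows from our collection. Let $g$ be the
composition of the corresponding maps on positions. By \eqref{eq:glue}, we have
$\sigma_0|P=\sigma_0|g(P)$ whenever $g$ is defined on $P$.

A position outside of $(D\cup D')^{(2k)}$ lies either in all the intervals
$I(e_t)$, or in none of them. Since the directions alternate,
Lemma~\ref{lm:walk} shows that $g$ fixes such a position.

On the other hand, let $p$ be the smallest of the left ends of $e_1,\dots,e_q$,
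and let $B$ be its block. The other left ends lie in the cores of other blocks,
and all the arrows are long. Therefore all the remaining ends are larger than
$p+10k$. A position in $[p+2k+1,p+8k]$ is thus at distance more than $2k$ from
all ends, and the only interval $I(e_t)$ which contains it is the one starting
at $p$. By Lemma~\ref{lm:walk}, the map $g$ acts on $[p+2k+1,p+8k]$ as a
translation by $1$ or by $-1$.

Set $v:=p+5k$, and $U_0:=V\cup B\cup(D\cup D')^{(2k)}$. We have shown that the
gaps in $[v-k,v+k]$ are $U_0$-free in $\sigma_0$. Also
$[v-k,v+k+1]\subseteq B\subseteq U_0\sm V$. The set $U_0^{(k)}$ is a union of at
most $3k$ intervals, and its size is at most
\[11k^2+50k+2(n/8+2)+8k+6k^2\leq n/4+79k^2.\]
So it is small, and Lemma~\ref{lm:free} applies. \qed

\subsection{A clean block} $\,$

\nin We now fix a clean block $B$, with the core $W$. Call a pair $(\sigma,i)$
\emph{central} if $d_i\sigma=d_{i''}\rho$, for some $\rho\in\Sigma$ and
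$i''\in W$; here $(\rho,i'')=(\sigma,i)$ is allowed. The source of an arrow is
central if and only if its target is, and in that case we call the arrow
central.

Let $e:(\sigma,i)\ra(\tau,i')$ be a central arrow. Since $B$ is clean, each of
the two pairs either is equal to $(\rho,i'')$, or is joined to it by a short
arrow. It follows that $I(e)\subseteq B$, and that \eqref{eq:twin} holds for
$\sigma$ and $\tau$.

Set $\eps(\sigma,i):=1$ if $(\sigma,i)$ is not central and $i$ lies to the left
of $W$, and set $\eps(\sigma,i):=0$ otherwise. The \emph{shift} of an arrow
$e:(\sigma,i)\ra(\tau,i')$ is
\[\varphi(e):=\eps(\tau,i')-\eps(\sigma,i).\]
Central arrows have shift $0$. An arrow which is not central has no ends in
$W$, and satisfies $e(x)=x+\varphi(e)$, for all $x\in W$.

The point of the next lemma is that the set $Q$ may contain the position $i$.

\begin{lm}\label{lm:tr}
Let $e:(\sigma,i)\ra(\tau,i')$ be an arrow, let $Q\subseteq W$ be nonempty, and
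let $S$ be a set of positions which is disjoint from $V\cup B\cup\{i\}$. Then
\[\sigma|(S\cup Q)=\tau|\bigl(e(S)\cup(Q+\varphi(e))\bigr),\]
and the evident bijection between the two sets of positions preserves the
order.
\end{lm}

\pr If $e$ is not central, this is \eqref{eq:glue}. If $e$ is central, then
$\varphi(e)=0$, and $e$ fixes every element of $S$, so this is \eqref{eq:twin}.
\qed

\begin{df}
Let $x,x+1\in W$. The gap $x$ is {\bf open} in $\sigma$ if $x,x+1\in I(e)$, for
some central arrow $e$ which starts at $\sigma$.

The gap $x$ is {\bf inner} if $[x-2,x+3]\subseteq W$. An inner gap $x$ is a
{\bf barrier} of $\sigma$ if the following holds. Whenever a walk, possibly
empty, leads from $\sigma$ to $\tau$, all partial sums of its shifts lie in
$[-2,2]$, and their total is $s$, the gap $x+s$ is not open in $\tau$.
\end{df}

\begin{prop}\label{prop:nobar}
If some $\sigma_0\in\Sigma$ has $2k+1$ consecutive inner gaps none of which is a
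barrier, then $\alpha\cap b=0$.
\end{prop}

\pr We first note that an open gap $x$ of $\sigma$ is $(V\cup B)$-free. Let
$e:(\sigma,i)\ra(\tau,i')$ be a central arrow with $x,x+1\in I(e)$, and let $S$
be disjoint from $V\cup B$. If $i<i'$, then \eqref{eq:glue} and \eqref{eq:twin}
give
\[\sigma|(S\cup\{x+1\})=\tau|(S\cup\{x\})=\sigma|(S\cup\{x\}).\]
If $i>i'$, the same holds with $x$ and $x+1$ exchanged.

Consider the graph with the vertex set $\Sigma\times[-2,2]$, in which each
arrow $e$ from $\sigma$ to $\tau$ joins $(\sigma,s)$ to $(\tau,s+\varphi(e))$,
provided that both are vertices. Choose a maximal forest in this graph. It has
fewer than $5k$ edges. Let $U_1$ be the union of $V$, of $B$, and of the ends of
the arrows which define these edges. Set $U_0:=U_1^{(5k)}$.

Let $x$ be an inner gap which is not a barrier of $\sigma_0$. Then
$(\sigma_0,0)$ is connected to a vertex $(\tau,s)$, such that $x+s$ is open in
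$\tau$. We may connect them by a path in the forest. A set $S$ which is disjoint
from $U_0$ stays outside of $U_1$ along this path. We can therefore apply
Lemma~\ref{lm:tr} at each step, starting once with $Q=\{x\}$, and once with
$Q=\{x+1\}$. Since the gap $x+s$ is $(V\cup B)$-free in $\tau$, we conclude that
the gap $x$ is $U_0$-free in $\sigma_0$.

The set $U_0^{(k)}=U_1^{(6k)}$ is a union of at most $12k$ intervals, and its
size is at most
\[11k^2+50k+10k+144k^2\leq 215k^2.\]
So it is small, and Lemma~\ref{lm:free} applies, with $v$ the middle one of the
given gaps. \qed

\subsection{Barriers and levels}\label{ss:bar} $\,$

\nin There are $30k-5\geq 6k+5$ inner gaps. Hence, if
Proposition~\ref{prop:nobar} does not apply, then
\begin{equation}\label{eq:three}
\text{every $\sigma\in\Sigma$ has three barriers at pairwise distance at least $2$.}
\end{equation}

\begin{lm}\label{lm:level}
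Assume \eqref{eq:three}. There is a function $\lambda$ from the set of tails to
$[-2,2]$, such that $\lambda(R')=\lambda(R)+\varphi(e)$ whenever an arrow $e$
takes the tail $R$ to the tail $R'$.
\end{lm}

\pr Fix a tail $R_0=(\sigma_0;H_2\subset\dots\subset H_j)$. It suffices to show
that the total shift of any sequence of steps which starts at $R_0$ lies in
$[-2,2]$, and that it is zero if the sequence returns to $R_0$. Let $\sigma_t$
be the simplex, and let $K_t$ be the two-element set of holes, after $t$ steps.
In particular, $K_0=H_2$. By \eqref{eq:three}, there is a barrier $x_0$ of
$\sigma_0$ with $x_0,x_0+1\notin K_0$. Let $x_t-x_0$ be the sum of the first $t$
shifts, and set
\[\nu_t:=|[0,x_t]\sm K_t|.\]

We show by induction that $\nu_t=\nu_0$. Note that this equality says
\[x_t-x_0=|K_t\cap[0,x_t]|-|K_0\cap[0,x_0]|,\]
and so it implies that $x_t-x_0\in[-2,2]$. Assume that it holds up to the index
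$t$, and let $e$ be the next arrow. Then $x_t\in W$, and the gap $x_t$ is not
open in $\sigma_t$, because $x_0$ is a barrier. The arrow $e$ maps the
complement of $K_t$ onto the complement of $K_{t+1}$, preserving the order. If
$e$ is not central, then $e(x_t)=x_{t+1}$, and therefore $\nu_{t+1}=\nu_t$. If
$e$ is central, then $x_{t+1}=x_t$, and $I(e)$ lies on one side of the gap $x_t$.
So no position is moved across this gap, and again $\nu_{t+1}=\nu_t$.

Finally, assume that $K_t=K_0$. Since neither $x_0$ nor $x_0+1$ is in $K_0$, the
equality $\nu_t=\nu_0$ forces $x_t=x_0$. \qed

\begin{prop}\label{prop:bar}
If \eqref{eq:three} holds, then $\alpha\cap b=0$.
\end{prop}

\pr Choose $v$ with $[v-4,v+5]\subseteq W$, and choose the ranks by
Proposition~\ref{prop:avoid} for the small set $V\cup B$. Let $y$ be the cycle
\eqref{eq:y}. For a flag $F$ we write $\eps:=\eps(\sigma,h)$. Set
\begin{align*}
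c&:=\sum_F\zeta(F)\br{\sigma;v,v+\eps,\mu_1,\mu_2,\dots,\mu_j},\\
y'&:=\sum_F\zeta(F)\br{\sigma;v+\eps,\mu_1,\mu_2,\dots,\mu_j},\\
y''&:=\sum_F\zeta(F)\br{\sigma;v,v+\eps,\mu_2,\dots,\mu_j}.
\end{align*}
Compute $\partial c$ by \eqref{eq:bd}. For $t\geq2$, the face which omits
$\mu_t$ does not depend on $H_t$, so these faces cancel by
Proposition~\ref{prop:dual}(1). Thus $\partial c=y'-y+y''$, and it remains to
show that $y'=y''=0$.

Only the flags with distinct $\mu_1,\dots,\mu_j$ contribute to $y'$, and for
them the set $S=\{\mu_1,\dots,\mu_j\}$ is disjoint from $V\cup B$. By
\eqref{eq:nat}, Lemma~\ref{lm:tr}, and the definition of $\varphi$, the chain
$\br{\sigma;v+\eps,\mu_1,\dots,\mu_j}$ is the same for equivalent flags. Its
total coefficient can be computed on the face $\sigma|S$, which lies in the
common facet $d_h\sigma$. So $y'=0$, by Proposition~\ref{prop:dual}(2).

To treat $y''$, fix an equivalence class of tails for which $\mu_2,\dots,\mu_j$
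are distinct, and consider only the flags whose tails lie in this class. The
other classes of tails do not contribute. For a tail $R$ in our class, with the
simplex $\sigma$, and for $s\in[-2,2]$, set
\[E_s:=\br{\sigma;\,v+\lambda(R)+s,\,v+\lambda(R)+s+1,\,\mu_2,\dots,\mu_j}.\]
By Lemmas \ref{lm:tr} and \ref{lm:level}, the chain $E_s$ does not depend on
$R$. Neither does its face $\sigma|\{\mu_2,\dots,\mu_j\}$, which is nonempty
since $j\geq2$. We compute all coefficients on that face. Set
$G_s:=\sum_{t=-2}^{s-1}E_t$, for $s\in[-2,3]$. For a flag with the tail $R$ we
have
\[\br{\sigma;v,v+\eps,\mu_2,\dots,\mu_j}=\eps\,E_{-\lambda(R)}
=G_{\eps-\lambda(R)}-G_{-\lambda(R)}.\]
The index $-\lambda(R)$ does not depend on $H_1$, so the terms
$\zeta(F)G_{-\lambda(R)}$ cancel by Proposition~\ref{prop:dual}(1). The index
$\eps-\lambda(R)$ is the same for equivalent flags, because an arrow $e$ between
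two flags changes both $\eps$ and $\lambda(R)$ by $\varphi(e)$. So the terms
$\zeta(F)G_{\eps-\lambda(R)}$ cancel by Proposition~\ref{prop:dual}(2). We
conclude that $y''=0$. \qed

\subsection{The proof of the main theorem} $\,$

\nin We now drop the standing assumptions of this section, and collect the
cases.

\begin{thm}\label{thm:cap}
Let $X$ be a space with local systems $A$ and $A'$, and let
$\alpha\in H_n(X;A)$ satisfy $n\geq 13000\,w(\alpha)^2$. Then $\alpha\cap b=0$,
for all $b\in H^{n-j}(X;A')$ with $2\leq j\leq n-2$.
\end{thm}

\pr Represent $\alpha$ by a cycle with $w(\alpha)$ simplices. We can treat the
components of its dual graph separately, so we assume that the dual graph is
connected.

Let $j\leq n/2$. If there is no clean block, apply
Proposition~\ref{prop:dirty}. If there is one, then either
Proposition~\ref{prop:nobar} or Proposition~\ref{prop:bar} applies.

Let $j>n/2$, set $C:=A\otimes A'$, and $C^*:=\mathrm{Hom}(C,\qq/\zz)$. For every
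$a\in H^j(X;C^*)$ we have $\alpha\cap a=0$, by the case which we have just
proved. Graded commutativity of the cup product gives
$\br{a,\alpha\cap b}=\pm\br{b,\alpha\cap a}=0$ in $\qq/\zz$. Since
$H^j(X;C^*)=\mathrm{Hom}(H_j(X;C),\qq/\zz)$, it follows that $\alpha\cap b=0$.
\qed

\begin{thm}\label{thm:main}
Let $M$ be a closed connected topological $n$-manifold, with $n\geq3$.
\begin{enumerate}
\item[(1)] If $M$ is homotopy equivalent to $S^n$, or to an $S^{n-1}$-bundle
over $S^1$, then $w(M)\leq2$.
\item[(2)] Otherwise $w(M)>\sqrt{n/13000}>\sqrt n/115$.
\end{enumerate}
For oriented $M$ both statements hold with $\|M\|_\zz$ in place of $w(M)$. The
bound in \textup{(2)} also holds for the number of $n$-simplices in any
$\da$-complex structure on~$M$.
\end{thm}

\pr Statement (1), in both versions, is Proposition~\ref{prop:ex}. Since $w(M)$
is a lower bound for the other two quantities, it is enough to prove (2).
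Assume that $n\geq13000\,w(M)^2$, and set $\pi:=\pi_1(M)$. By Poincar\'e duality
every homology class of $M$ has the form $[M]\cap b$. Theorem~\ref{thm:cap}
therefore gives
\begin{equation}\label{eq:van}
H_j(M;C)=0,\quad\text{for all local systems $C$, and all }2\leq j\leq n-2.
\end{equation}

The group $H_2(\pi;C)$ is a quotient of $H_2(M;C)$, so it vanishes for all $C$.
This means that the augmentation ideal of $\zz\pi$ is flat. It is a finitely
presented module, because $\pi$ is finitely presented, and hence it is
projective. So $\pi$ has cohomological dimension at most one. By Stallings'
theorem, \cite{St}, a finitely generated group with this property is free.

Take a fundamental cycle with $w(M)$ simplices. Some component of its dual graph
carries a cycle $z'$ which is not null-homologous. Let $\pi'\subseteq\pi$ be the
image of the fundamental group of that component. It is abelian by
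Proposition~\ref{prop:ab}. The component lifts to the covering $M'$ of $M$ which
corresponds to $\pi'$. Lift the simplices of $z'$ accordingly. All coincidences
of facets persist, so we obtain a cycle in $M'$ which projects to $z'$. Thus $M'$
has nonzero $n$-th homology with coefficients in its orientation system, and so
it is compact. The free group $\pi$ therefore has an abelian subgroup of finite
index, and $\pi$ is trivial or infinite cyclic.

If $\pi$ is trivial, then $H_1(M;\zz)=H_{n-1}(M;\zz)=0$, and \eqref{eq:van}
shows that $M$ is a simply connected homology sphere. So $M\simeq S^n$.

If $\pi\cong\zz$, consider the universal covering $\widetilde M$. By
\eqref{eq:van} with $C=\zz\pi$, its reduced homology vanishes up to the degree
$n-2$. By Poincar\'e duality, $H_{n-1}(\widetilde M;\zz)\cong
H^1(\pi;\zz\pi)\cong\zz$, and $H_n(\widetilde M;\zz)=0$. The theorems of
Hurewicz and Whitehead give $\widetilde M\simeq S^{n-1}$. Hence $M$ is homotopy
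equivalent to the mapping torus of a self-map of $S^{n-1}$ of degree $\pm1$,
that is, to one of the two $S^{n-1}$-bundles over $S^1$. \qed

\subsection{Examples of applications: fields and aspherical spaces} $\,$

\nin Theorem~\ref{thm:cap} does not depend on the coefficients, so allowing
rational, real, or modular coefficients does not lead to small cycles either.

\begin{cor}
Let $K$ be a field, and let $M$ be a closed connected $n$-manifold with
$H_j(M;K)\neq0$, for some $2\leq j\leq n-2$. Then $w(\alpha)>\sqrt n/115$, for
every nonzero $\alpha\in H_n(M;K)$.
\end{cor}

\pr By Poincar\'e duality over $K$, the cap product with $\alpha$ maps
$H^{n-j}(M;K)$ onto $H_j(M;K)$. Now apply Theorem~\ref{thm:cap}. \qed

\vspace{5pt}

For aspherical spaces no manifold hypothesis is needed. In particular, the next
bound holds for cycles in the unnormalized bar complex of an arbitrary group.

\begin{cor}
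Let $X$ be a connected aspherical CW complex, and let $n\geq4$. Then
$w(\alpha)>\sqrt n/115$, for every local system $A$ and every nonzero
$\alpha\in H_n(X;A)$.
\end{cor}

\pr Set $\pi:=\pi_1(X)$, and take an exact sequence of $\zz\pi$-modules
\[0\ra A'\ra P_{n-3}\ra\dots\ra P_0\ra\zz\ra0,\]
with all $P_t$ free. It defines a class $b\in H^{n-2}(\pi;A')$. The sequence
splits over $\zz$, so it stays exact after tensoring with $A$. Up to sign, the
cap product with $b$ is the resulting iterated connecting homomorphism
$H_n(\pi;A)\ra H_2(\pi;A\otimes A')$, see \cite[Chapter V]{Br}. This is an
isomorphism, since the modules $A\otimes P_t$ have no homology in positive
degrees. So $\alpha\cap b\neq0$, and Theorem~\ref{thm:cap} applies. \qed

\subsection{Last remarks} $\,$

\nin We finish by discussing what can, and what cannot, be improved.

\begin{itemize}
\item The range $2\leq j\leq n-2$ in Theorem~\ref{thm:cap} is the best possible,
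as $S^1\times S^{n-1}$ shows.

\item A class with few simplices need not be spherical. The join with a circle
consisting of one edge suspends a $\da$-complex twice, and does not change the
number of its top-dimensional simplices. So the top classes of the even
suspensions of ${\mathbb C}P^2$ are represented with a bounded number of
simplices, although they are detected by $Sq^2$.

\item We have not tried to optimize the constant, and we do not know whether the
exponent $1/2$ in Theorem~\ref{thm:main} is sharp. It cannot exceed $1$. Indeed,
$S^1\times S^{n-1}$ has a crystallization with $2n+2$ simplices, \cite{GV}. The
connected sum of two copies then has one with $4n+2$ simplices, and ordering the
vertices by their colors turns it into a $\da$-complex. We expect that the true
gap is linear in $n$.
\end{itemize}

\begin{thebibliography}{FLPS}

\bibitem[BK]{BK} U.~Brehm, W.~K\"uhnel, \emph{Combinatorial manifolds with few
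vertices}, Topology \textbf{26} (1987), 465--473.

\bibitem[Br]{Br} K.S.~Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics \textbf{87}, Springer, 1982.

\bibitem[FLPS]{FLPS} R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer,
\emph{Integral foliated simplicial volume of aspherical manifolds}, Israel J.\
Math.\ \textbf{216} (2016), 707--751.

\bibitem[GV]{GV} C.~Gagliardi, G.~Volzone, \emph{Handles in graphs and sphere
bundles over $S^1$}, European J.\ Combin.\ \textbf{8} (1987), 151--158.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University
Press, 2002.

\bibitem[Ko]{Ko} D.N.~Kozlov, \emph{Topology of scrambled simplices}, arXiv
preprint, 2016.

\bibitem[K\"u]{Ku} W.~K\"uhnel, \emph{Higherdimensional analogues of
Cs\'asz\'ar's torus}, Results Math.\ \textbf{9} (1986), 95--106.

\bibitem[L1]{L1} C.~L\"oh, \emph{Odd manifolds of small integral simplicial
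volume}, Ark.\ Mat.\ \textbf{56} (2018), 351--375.

\bibitem[L2]{L2} C.~L\"oh, \emph{Simplicial volume with
${\mathbb F}_p$-coefficients}, Period.\ Math.\ Hungar.\ \textbf{80} (2020),
38--58.

\bibitem[NS]{NS} I.~Novik, E.~Swartz, \emph{Socles of Buchsbaum modules,
complexes and posets}, Adv.\ Math.\ \textbf{222} (2009), 2059--2084.

\bibitem[St]{St} J.R.~Stallings, \emph{On torsion-free groups with infinitely
many ends}, Ann.\ of Math.\ (2) \textbf{88} (1968), 312--334.

\end{thebibliography}

\end{document}
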